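\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\r{{\mathbb R}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\T{{\mathbb T}}
\def\M{{\mathbb M}}
\def\L{{\mathcal L}}
\def\S{{\mathcal S}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\C{{\mathcal C}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the integral tests for the minimal position\\[4pt]
and the additive martingale in a branching random walk}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} For a branching random walk in the boundary case, Hu \cite{Hu} characterized by integral tests the almost sure lower limits of the minimal position and upper limits of the additive martingale. We give a short and self-contained proof of both tests, under the original assumptions. It rests on a Bonferroni-type inequality iterated through the generations, and needs no spine, no second moment method and no local ballot estimate.
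\par}

\bigskip

\section{Introduction}

Let $\L$ be a point process on $\r$ with at most countably many points. We study the branching random walk $\{V(u), u\in\T\}$ generated by $\L$. It starts from one particle at the origin, and each particle $u$ is replaced in the next generation by children whose displacements from $V(u)$ form an independent copy of $\L$. Here $\T$ is the genealogical tree and $|u|$ is the generation of $u$. We suppose that $\e[\L(\r)]>1$, so that the survival event $\S$ has positive probability, and we put $\p^*:=\p(\,\cdot\mid\S)$. We work in the boundary case,
\begin{equation}\label{hyp}
\e\Big[\int e^{-x}\L(dx)\Big]=1,\qquad \e\Big[\int xe^{-x}\L(dx)\Big]=0,
\end{equation}
and under the moment conditions
\begin{gather}
\sigma^2:=\e\Big[\int x^2e^{-x}\L(dx)\Big]<\infty,\label{int1}\\
\e\big[\eta(\log_+\eta)^2+\widetilde\eta\log_+\widetilde\eta\big]<\infty,\label{int2}
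\end{gather}
where $\eta:=\int e^{-x}\L(dx)$ and $\widetilde\eta:=\int x_+e^{-x}\L(dx)$. The minimal position and the additive martingale are
$$\M_n:=\min_{|u|=n}V(u),\qquad W_n:=\sum_{|u|=n}e^{-V(u)},$$
with $\M_n=\infty$ and $W_n=0$ after extinction.

The typical value of $\M_n$ is $\frac32\log n$ (see A\"{\i}d\'ekon \cite{A13} and the references there), but Hu and Shi \cite{HS} found, under stronger moment conditions, that $\liminf \M_n/\log n=\frac12$, $\p^*$-a.s. Under \eqref{hyp}--\eqref{int2}, A\"{\i}d\'ekon and Shi \cite{AS} proved that $\sqrt n\,W_n$ converges in $\p^*$-probability to a positive finite limit, and that nevertheless $\limsup\sqrt n\,W_n=\infty$ and $\liminf(\M_n-\frac12\log n)=-\infty$, $\p^*$-a.s. The exact size of these rare fluctuations is given by the following two theorems.

\begin{theorem}[Hu \cite{Hu}]\label{t:min}
Suppose that \eqref{hyp}, \eqref{int1} and \eqref{int2} hold, and let $f$ be nondecreasing and tend to infinity. Then
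$$\p^*\Big(\M_n<\frac12\log n-f(n)\ \text{ i.o.}\Big)=
\begin{cases}0&\text{if }\displaystyle\int^\infty\frac{dt}{t\,e^{f(t)}}<\infty,\\[10pt]
1&\text{if }\displaystyle\int^\infty\frac{dt}{t\,e^{f(t)}}=\infty.\end{cases}$$
\end{theorem}

\begin{theorem}[Hu \cite{Hu}]\label{t:upper}
Under the same assumptions, $\p^*$-almost surely,
$$\limsup_{n\to\infty}\frac{\sqrt n\,W_n}{f(n)}=
\begin{cases}0&\text{if }\displaystyle\int^\infty\frac{dt}{t\,f(t)}<\infty,\\[10pt]
\infty&\text{if }\displaystyle\int^\infty\frac{dt}{t\,f(t)}=\infty.\end{cases}$$
\end{theorem}

The difficulty lies in the divergence part of Theorem \ref{t:min}. The proof in \cite{Hu} selects particles whose paths avoid a barrier and whose ancestors have well-behaved siblings. It bounds the probability of finding one in a block of generations by the second moment method of \cite{AS}, and bounds the correlation of two blocks by a further spinal computation. Both steps use ballot estimates of order $n^{-3/2}$. Analogous tests for stable branching random walks were obtained by Liu and Zhang \cite{LZ}. (The paper \cite{Hu} also determines $\liminf\sqrt n\,W_n$ under a stronger assumption; we do not discuss that separate result.)

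Our argument follows a different plan. A particle $u$ of generation $n$ with $y\le V(u)=O(\sqrt n)$ has a descendant below $y$ within $n$ further generations with probability at least of order $e^{y-V(u)}$. The sum of $e^{-V(u)}$ over the particles at height $O(\sqrt n)$ is at least of order $n^{-1/2}$ with probability bounded away from zero. For $y=\frac12\log n-f(2n)$ this gives a conditional probability of order $e^{-f(2n)}$, which is the term of the integral test along dyadic $n$. The conditional Borel--Cantelli lemma then applies, and no correlation has to be estimated. Both lower bounds come from one inequality, Lemma \ref{l:key}, which is proved by induction on the generation.

Several ideas are borrowed. Conditioning on generation $n$ in this way is how Mallein \cite{Mal} obtained the limit law of $\min_{k\ge n}\M_k-\frac12\log n$ in the non-lattice case. His inputs are the theorem of \cite{AS} on $\sqrt n\,W_n$ and Madaule's \cite{Mad} tail asymptotics for the global minimum. Our two lower bounds are rough, localized versions of those results, and we prove them from scratch. Writing a nonlinear branching recursion as a random walk equation with an error term is a classical device for the smoothing transformation; see Durrett and Liggett \cite{DL}. The use of truncated first moments and of the Green function of the killed walk, in place of second moments and ballot estimates, is due to Boutaud and Maillard \cite{BM}, who combine it with a spine. From \cite{Hu} we keep the reduction to one half of each test, the use of a maximal inequality on dyadic blocks, and the form of the final zero--one argument.

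Section \ref{s:2} contains the many-to-one formula and the random walk estimates, and Section \ref{s:3} the proofs of the theorems. We write $x_\pm:=\max(\pm x,0)$, $x\wedge y:=\min(x,y)$ and $\log_+x:=(\log x)_+$. The positive constants $c_1,c_2,c_3$ depend only on the law of $\L$.

\section{Preliminaries}\label{s:2}

\subsection{The many-to-one formula}

Let $(\F_n)$ be the natural filtration of the branching random walk, and let $u_i$ be the ancestor of $u$ in generation $i\le|u|$. Let $(S_n)$ be the random walk whose step has law $\e[e^{-x}\L(dx)]$. By \eqref{hyp} and \eqref{int1} it is centered with variance $\sigma^2$. Moreover $\sigma^2>0$, for otherwise $\L$ would be carried by $\{0\}$ and \eqref{hyp} would give $\e[\L(\r)]=1$. Under $\p_x$, both $V$ and $S$ start from $x$, and $\p=\p_0$. Induction on $n$ gives the usual many-to-one formula: for Borel $F\ge0$,
\begin{equation}\label{many}
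\e_x\Big[\sum_{|u|=n}e^{-V(u)}F\big(V(u_0),\dots,V(u_n)\big)\Big]=e^{-x}\,\e_x\big[F(S_0,\dots,S_n)\big].
\end{equation}

Put $\tau:=\inf\{k\ge0:S_k<0\}$, which is almost surely finite. If particles are frozen as soon as they enter $(-\infty,0)$, the population at time $n$ is
$$\C_n:=\big\{u:\ |u|\le n,\ \ V(u_i)\ge0\text{ for all }i<|u|,\ \text{ and either }|u|=n\text{ or }V(u)<0\big\}.$$
Summing \eqref{many} over the generations $0,\dots,n$, we get, for Borel $g\ge0$,
\begin{equation}\label{line}
\e_x\Big[\sum_{u\in\C_n}e^{-V(u)}g(V(u))\Big]=e^{-x}\,\e_x\big[g(S_{n\wedge\tau})\big].
\end{equation}

\subsection{Estimates on the killed random walk}

The estimates below are classical; see for instance \cite{BM} for the Green function and Kozlov \cite{K} for \eqref{surv}. We include their short proofs.

\begin{lemma}\label{l:rw}
There is $c_1\ge1$ such that, for all $x\ge0$ and all integers $j\ge0$, $n\ge1$,
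\begin{align}
G(x,j):=\e_x\Big[\sum_{0\le k<\tau}1_{(j\le S_k<j+1)}\Big]&\le c_1(1+x\wedge j),\label{green}\\
\e[(S_1)_-]\le\e[S_n;\tau>n],\qquad \e_x[S_n;\tau>n]&\le c_1(1+x),\label{first}\\
\p_x(\tau>n)&\le c_1(1+x)/\sqrt n,\label{surv}\\
\e[S_n^2;\tau>n]&\le c_1\sqrt n.\label{second}
\end{align}
Moreover,
\begin{equation}\label{under}
\lim_{b\to\infty}\ \sup_{x\ge0}\ \p_x(S_\tau<-b)=0.
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:rw}.} Cutting $(S_0,\dots,S_k)$ at the first time it attains its minimum gives
$$G(x,j)=\int_{[0,x]}U^+\big([j,j+1)-(x-z)\big)\,U^-(dz),$$
where
$$U^-(A):=\sum_{i\ge0}\p(-S_i\in A,\ S_i<S_l\ \forall l<i),\qquad U^+(A):=\sum_{i\ge0}\p(S_i\in A,\ S_l\ge0\ \forall l\le i).$$
These are the renewal measures of the strict descending and, by time reversal, the weak ascending ladder heights. Like any renewal measure with nonnegative steps that are not almost surely zero, they give bounded mass to intervals of length one. So the integrand is bounded, and it vanishes unless $0\le x-z\le x\wedge(j+1)$. This proves \eqref{green}.

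Decomposing according to the position just before time $\tau$, we have for $b\ge0$
$$\p_x(S_\tau<-b)\le\sum_{j\ge0}G(x,j)\,\p(S_1<-b-j).$$
Since $\e[S_1^2]<\infty$, the bound $G(x,j)\le c_1(1+j)$ yields \eqref{under}. The bound $G(x,j)\le c_1(1+x)$, after integration in $b$, yields $\e_x|S_\tau|=O(1+x)$. By optional stopping, $\e_x[S_n;\tau>n]=x+\e_x[\,|S_\tau|;\tau\le n]$, and both parts of \eqref{first} follow.

For \eqref{surv} we use Harris' inequality, as in Denisov, Sakhanenko and Wachtel \cite{DSW}: two nonnegative nondecreasing functions of independent real random variables are nonnegatively correlated \cite{EPW}. Both $1_{(\tau>n)}$ and $(S_n)_+$ are nondecreasing in the steps, so
$$\p_x(\tau>n)\,\e[(S_n)_+]\le\p_x(\tau>n)\,\e_x[(S_n)_+]\le\e_x[S_n;\tau>n].$$
By the central limit theorem, $\inf_{n\ge1}\e[(S_n)_+]/\sqrt n>0$, so \eqref{first} gives \eqref{surv}. Finally,
$$\e[S_n^2;\tau>n]\le\e[S_{n\wedge\tau}^2]=\sigma^2\sum_{k=0}^{n-1}\p(\tau>k)=O(\sqrt n).$$
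It remains to enlarge $c_1$ so that it serves in all four bounds. $\Box$

\section{Proofs of Theorems \ref{t:min} and \ref{t:upper}}\label{s:3}

We may assume $f\ge1$ in both theorems. Note that $e^{-\M_n}\le W_n$. Therefore the convergence part of Theorem \ref{t:upper}, applied to $e^f$, gives that of Theorem \ref{t:min}. Likewise the divergence part of Theorem \ref{t:min}, applied to $r+\log f$ for $r=1,2,\dots$, gives that of Theorem \ref{t:upper}. Two statements are left to prove.

\subsection{Proof of the convergence part in Theorem \ref{t:upper}}

Suppose that $\int^\infty\frac{dt}{tf(t)}<\infty$. By monotonicity, $\sum_j1/f(2^j)<\infty$. For $\alpha\ge0$, the process
$$W_n^{(\alpha)}:=\sum_{|u|=n}e^{-V(u)}1_{(V(u_i)\ge-\alpha\ \forall i\le n)}$$
is a nonnegative supermartingale, and its mean is $\p_\alpha(\tau>n)$ by \eqref{many}. The maximal inequality for such processes and \eqref{surv} give, for $\lambda>0$,
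$$\p\Big(\max_{2^j\le n<2^{j+1}}\sqrt n\,W_n^{(\alpha)}>\lambda f(2^j)\Big)\le\frac{2^{(j+1)/2}\,\e[W_{2^j}^{(\alpha)}]}{\lambda f(2^j)}\le\frac{\sqrt2\,c_1(1+\alpha)}{\lambda f(2^j)}.$$
This is summable in $j$ for every $\lambda$, so $\sqrt n\,W_n^{(\alpha)}/f(n)\to0$ almost surely. The nonnegative martingale $(W_n)$ is almost surely bounded, and hence $\inf_{u\in\T}V(u)>-\infty$. Thus, almost surely, some integer $\alpha$ satisfies $W_n^{(\alpha)}=W_n$ for all $n$. $\Box$

\subsection{Proof of the divergence part in Theorem \ref{t:min}}

Suppose that each $u\in\C_n$ is marked independently with probability $\delta e^{-V(u)}g(V(u))$. By \eqref{line}, the mean number of marks is $\delta e^{-x}\e_x[g(S_{n\wedge\tau})]$. The next lemma compares this mean with the probability of at least one mark, uniformly in $n$.

\begin{lemma}\label{l:key}
There is a function $\varepsilon:(0,1]\to[0,\infty)$, depending only on the law of $\L$ and tending to $0$ at $0$, with the following property. Let $H$ be one of the functions $H(x)=1$ and $H(x)=1+x_+$. Let $g$ be a Borel function such that, for all $x\in\r$ and $k\ge0$,
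$$0\le g(x)\le e^x,\qquad m_k(x):=\e_x[g(S_{k\wedge\tau})]\le H(x).$$
Then for all $\delta\in(0,1]$, $n\ge0$ and $x\ge0$,
$$q_n(x):=\e_x\Big[1-\prod_{u\in\C_n}\big(1-\delta e^{-V(u)}g(V(u))\big)\Big]\ \ge\ \delta e^{-x}\big(m_n(x)-\varepsilon(\delta)H(x)\big).$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:key}.} Let $\psi(z):=z\wedge z^2$, an increasing function on $[0,\infty)$. If countably many $p_i\in[0,1]$ have a finite sum $z$, then
\begin{equation}\label{bonf}
z-\psi(z)\le1-\prod_i(1-p_i)\le1\wedge z,
\end{equation}
the lower bound because the product is at most $e^{-z}\le1\wedge(1-z+z^2)$. Define $q_k(x)$ by the same formula for every $x\in\r$, and put
$$d_k(x):=m_k(x)-\delta^{-1}e^xq_k(x).$$
We must show that $d_n(x)\le\varepsilon(\delta)H(x)$ for $x\ge0$. By \eqref{line} and the upper bound in \eqref{bonf}, $0\le d_k\le H$ and $q_k(x)\le\delta e^{-x}H(x)$. If $k=0$ or $x<0$, then $\C_k$ consists of the root alone and $d_k(x)=0$.

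Let $x\ge0$ and $Z:=\sum_{|v|=1}q_k(V(v))$. By \eqref{many} and the Markov property of $S$,
$$\delta^{-1}e^x\,\e_x[Z]=\e_x[m_k(S_1)-d_k(S_1)]=m_{k+1}(x)-\e_x[d_k(S_1)].$$
By the branching property in the first generation and the lower bound in \eqref{bonf},
$$q_{k+1}(x)=\e_x\Big[1-\prod_{|v|=1}\big(1-q_k(V(v))\big)\Big]\ge\e_x[Z]-\e_x[\psi(Z)].$$
Furthermore $Z\le\delta e^{-x}Y_x$, where $Y_x:=\int e^{-z}H(x+z)\L(dz)$ and $\L$ records the displacements in the first generation. Together, these three facts give
$$d_{k+1}(x)\le\e_x[d_k(S_1)]+\rho(x),\qquad\text{where }\ \rho(x):=\e\big[Y_x\,(1\wedge\delta e^{-x}Y_x)\big].$$
Iterating, we obtain
\begin{equation}\label{duhamel}
d_n(x)\le\e_x\Big[\sum_{0\le k<\tau}\rho(S_k)\Big]\le\sum_{j\ge0}G(x,j)\sup_{j\le y<j+1}\rho(y).
\end{equation}

Set $\zeta_j:=(2+j)\eta+\widetilde\eta$ and $\varepsilon_j(\delta):=\e[\zeta_j(1\wedge\delta e^{-j}\zeta_j)]$, and let $j\le y<j+1$.
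\begin{itemize}
\item If $H(x)=1+x_+$, then $Y_y\le\zeta_j$, so $\rho(y)\le\varepsilon_j(\delta)$. We use $G(x,j)\le c_1(1+x)$.
\item If $H=1$, then $Y_y=\eta\le\zeta_j/(1+j)$, so $\rho(y)\le\varepsilon_j(\delta)/(1+j)$. We use $G(x,j)\le c_1(1+j)$.
\end{itemize}
In both cases \eqref{duhamel} gives $d_n(x)\le\varepsilon(\delta)H(x)$ with $\varepsilon(\delta):=c_1\sum_{j\ge0}\varepsilon_j(\delta)$.

By dominated convergence, $\varepsilon(\delta)\to0$ as $\delta\to0$ provided that $\varepsilon(1)<\infty$. From $\psi(a+b)\le4\psi(a)+4\psi(b)$ and $2+j\le2e^{j/2}$ we get
$$\zeta_j(1\wedge e^{-j}\zeta_j)\le8(2+j)\,\eta\,(1\wedge e^{-j/2}\eta)+4\,\widetilde\eta\,(1\wedge e^{-j}\widetilde\eta).$$
Sum over $j$, splitting the two series at $j=2\log_+\eta$ and $j=\log_+\widetilde\eta$ respectively. The total is at most a numerical constant times $\eta(1+\log_+\eta)^2+\widetilde\eta(1+\log_+\widetilde\eta)$, which is integrable by \eqref{int2}. $\Box$

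\medskip

The two choices of $H$ give the two lower bounds announced in the introduction.

\begin{lemma}\label{l:two}
There are constants $K\ge1$, $n_0\ge1$ and $c_2,c_3>0$, depending only on the law of $\L$, such that for all $n\ge n_0$,
\begin{equation}\label{mass}
\e\big[1\wedge\sqrt n\,\widehat W_n\big]\ge c_2,\qquad\text{where }\ \widehat W_n:=\sum_{|u|=n}e^{-V(u)}1_{(V(u)\le K\sqrt n)},
\end{equation}
and
\begin{equation}\label{hit}
\p_x\Big(\min_{0\le k\le n}\M_k<0\Big)\ge c_3\,e^{-x},\qquad 0\le x\le K\sqrt n.
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:two}.} Let $\mu:=\e[(S_1)_-]>0$ and $K:=\max(1,2c_1/\mu)$. For \eqref{mass}, fix $n\ge1$ and take
$$g(x):=\frac{x}{c_1}\,1_{(0\le x\le K\sqrt n)},\qquad H(x):=1+x_+.$$
The hypotheses of Lemma \ref{l:key} hold by \eqref{first}. By \eqref{first} and \eqref{second},
$$c_1m_n(0)\ge\e[S_n;\tau>n]-\frac{\e[S_n^2;\tau>n]}{K\sqrt n}\ge\frac\mu2.$$
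Choose $\delta$ with $\varepsilon(\delta)\le\mu/(4c_1)$; this choice does not involve $n$. Lemma \ref{l:key} and the upper bound in \eqref{bonf} give
$$\frac{\delta\mu}{4c_1}\le q_n(0)\le\e\big[1\wedge K\sqrt n\,\widehat W_n\big]\le K\,\e\big[1\wedge\sqrt n\,\widehat W_n\big].$$

For \eqref{hit}, take $g(x):=e^x1_{(x<0)}$ and $H:=1$. The hypotheses of Lemma \ref{l:key} are clear, and $q_n(x)$ is at most the probability in \eqref{hit}. By the central limit theorem there are $p>0$ and $n_0$ such that, for $n\ge n_0$ and $0\le x\le K\sqrt n$,
$$\p_x(\tau\le n)\ge\p(S_n<-K\sqrt n)\ge2p.$$
By \eqref{under} there is $b$ with $\p_x(S_\tau<-b)\le p$ for all $x\ge0$. Hence $m_n(x)=\e_x[e^{S_\tau};\tau\le n]\ge pe^{-b}$. Now choose $\delta$ with $\varepsilon(\delta)\le pe^{-b}/2$. Lemma \ref{l:key} gives \eqref{hit} with $c_3:=\delta pe^{-b}/2$. $\Box$

\medskip

We shall use two theorems of L\'evy \cite[Sections 12.15 and 14.2]{W}, valid for any filtration $(\G_j)$. First, if $A_j\in\G_{j+1}$, then almost surely $A_j$ occurs infinitely often if and only if $\sum_j\p(A_j\mid\G_j)=\infty$. Second, $\p(B\mid\G_j)\to1_B$ almost surely for every $B\in\sigma(\bigcup_j\G_j)$.

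\medskip

\noindent{\bf Proof of the divergence part in Theorem \ref{t:min}.} Let $f:[1,\infty)\to\r$ be any nondecreasing function with $\int^\infty\frac{dt}{te^{f(t)}}=\infty$, and put $B(f):=\{\M_n<\frac12\log n-f(n)\text{ i.o.}\}$. We first show that
\begin{equation}\label{pos}
\p(B(f))\ge c_2.
\end{equation}
Let $n_j:=2^j$ and
$$y_j:=\tfrac12\log n_j-f(n_{j+1}),\qquad a_j:=e^{-f(n_{j+1})},\qquad A_j:=\Big\{\min_{n_j\le k\le n_{j+1}}\M_k<y_j\Big\}\in\F_{n_{j+1}}.$$
Since $f$ is nondecreasing, $\{A_j\text{ i.o.}\}\subset B(f)$ and $\sum_ja_j=\infty$. If $y_j<0$, then $a_j<2^{-j/2}$. Therefore $\sum_{j\in J}a_j=\infty$ as well, where $J:=\{j:n_j\ge n_0,\ y_j\ge0\}$.

Put $X_j:=1\wedge\sqrt{n_j}\,\widehat W_{n_j}$. We claim that for $j\in J$,
\begin{equation}\label{cond}
\p(A_j\mid\F_{n_j})\ge1-\exp(-c_3a_jX_j).
\end{equation}
On $\{\M_{n_j}<y_j\}$ the left side equals $1$. Otherwise, every particle $u$ counted in $\widehat W_{n_j}$ satisfies $0\le V(u)-y_j\le K\sqrt{n_j}$. Given $\F_{n_j}$, these particles have independent subtrees, and by \eqref{hit} the subtree of $u$ realizes $A_j$ with probability at least $c_3e^{y_j-V(u)}$. So $\p(A_j^c\mid\F_{n_j})\le\exp(-c_3e^{y_j}\widehat W_{n_j})$, and \eqref{cond} follows because $e^{y_j}=a_j\sqrt{n_j}$.

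Let $\Sigma:=\sum_{j\in J}a_jX_j$. By \eqref{cond} and L\'evy's first theorem, $B(f)$ occurs almost surely on $\{\Sigma=\infty\}$. For $r>0$, \eqref{mass} and $0\le X_j\le1$ give
$$r\ge\e[\Sigma;\Sigma\le r]=\sum_{j\in J}a_j\,\e[X_j;\Sigma\le r]\ge\sum_{j\in J}a_j\big(c_2-\p(\Sigma>r)\big)_+.$$
As $\sum_{j\in J}a_j=\infty$, this forces $\p(\Sigma>r)\ge c_2$. Letting $r\to\infty$ proves \eqref{pos}.

Finally, fix $k$. If generation $k$ is not empty, choose one of its particles $u$ in an $\F_k$-measurable way. The function $\widetilde f(t):=f(t+k)+V(u)$ is again nondecreasing with a divergent integral. If the subtree of $u$, translated to start from the origin, realizes $B(\widetilde f)$, then for infinitely many $n$,
$$\M_{n+k}<V(u)+\tfrac12\log n-\widetilde f(n)\le\tfrac12\log(n+k)-f(n+k),$$
so that $B(f)$ occurs. The constant in \eqref{pos} does not depend on the function, and hence $\p(B(f)\mid\F_k)\ge c_2\,1_\S$. Letting $k\to\infty$, L\'evy's second theorem gives $1_{B(f)}\ge c_2\,1_\S$ almost surely. That is, $\p^*(B(f))=1$. $\Box$

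\end{document}
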